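\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[margin=0.9in]{geometry}
\newcommand{\Irr}{\mathrm{I}}
\newcommand{\Ht}{\mathrm{H}}
\newcommand{\RC}{\mathrm{RC}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Alt}{\mathrm{Alt}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\PSU}{\mathrm{PSU}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\POm}{\mathrm{P}\Omega}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Fb}{\overline{\mathbb{F}}}
\newcommand{\spo}[1]{\mathrm{#1}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[The optimal bound for height]{The optimal logarithmic bound for the height of a primitive permutation group}
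\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a primitive permutation group of degree $t$ that is not a large-base group. Gill, Lod\`a and Spiga proved that the height of $G$ is less than $9\log t$, and Kelsey and Roney-Dougal proved that every irredundant base of $G$ has length less than $5\log t$. We determine the best constant in both results: it is $7/\log 24=1.5267\ldots$, and it is attained only by the Mathieu group $\spo{M}_{24}$.

We also show that the constant can be lowered to $2/\log 3+\varepsilon$, but not below $2/\log 3=1.2618\ldots$, by excluding finitely many simple groups as composition factors of the socle.
\end{abstract}
\maketitle

\section{Introduction}

This paper is about the length of stabilizer chains in primitive groups. Throughout, $G$ is a permutation group on a finite set $\Omega$ of size $t\ge2$, and $\log$ is the logarithm to base $2$. One family of primitive groups has very long stabilizer chains and has to be set aside.

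\begin{defn}
A primitive group $G$ is a \emph{large-base group} if $\Alt(m)^r\le G\le \Sym(m)\wr\Sym(r)$, where $\Sym(m)$ acts on $k$-subsets and the wreath product acts in product action of degree $\binom mk^r$.
\end{defn}

Liebeck \cite{Lie84} showed that every other primitive group has a base of size less than $9\log t$. Moscatiello and Roney-Dougal \cite{MR} reduced this to $\lceil\log t\rceil+1$, with $\spo{M}_{24}$ as the only exception. Our subject is the corresponding question for some larger statistics.

\subsection{Definition of statistics}
Given points $x_1,\dots,x_k$, write $G_j$ for the pointwise stabilizer of $x_1,\dots,x_j$, and put $G_0=G$. The sequence is \emph{irredundant} if $G_0>G_1>\dots>G_k$. The greatest length of an irredundant sequence is $\Irr(G)$; we use this notation for unfaithful actions too. A set of points is \emph{independent} if deleting any one of them enlarges the pointwise stabilizer, and the \emph{height} $\Ht(G)$ is the greatest size of an independent set. Let $\mathrm b(G)$ and $\mathrm B(G)$ be the least and greatest sizes of a minimal base. The \emph{relational complexity} $\RC(G)$ is the least $r$ such that two tuples of equal length at least $r$ are $G$-conjugate whenever all their corresponding $r$-subtuples are. By \cite[\S1]{GLS},
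\begin{equation}\label{e:stats}
\mathrm b(G)\le \mathrm B(G)\le\Ht(G)\le\Irr(G),\qquad \RC(G)\le\Ht(G)+1.
\end{equation}

\subsection{Main results}
Let $G$ be primitive and not large-base. Gill, Lod\`a and Spiga \cite{GLS} proved that $\Ht(G)<9\log t$, and conjectured a logarithmic bound for $\Irr(G)$. Kelsey and Roney-Dougal \cite{KR} confirmed the conjecture by proving that $\Irr(G)<5\log t$. We find the optimal constant, which is
\[
\kappa=\frac{7}{\log 24}=1.52672\ldots .
\]

\begin{thm}\label{t:main}
Let $G$ be a primitive group of degree $t$ that is not a large-base group. Then
\[
\Irr(G)\le\kappa\log t,
\]
with equality if and only if $G=\spo{M}_{24}$ and $t=24$.
\end{thm}

Since $\mathrm b(\spo{M}_{24})=7$, the next statement follows from \eqref{e:stats}.

\begin{cor}
For the same groups, $\Ht(G)\le\kappa\log t$ and $\mathrm B(G)\le\kappa\log t$, in each case with equality if and only if $G=\spo{M}_{24}$ and $t=24$. Moreover $\RC(G)\le\kappa\log t+1$.
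\end{cor}

The constant $\kappa$ is dictated by a sporadic group. Our second result gives the optimal constant when small simple groups are disregarded.

\begin{thm}\label{t:asym}
For every $\varepsilon>0$ there is a finite set $\mathcal T$ of non-abelian simple groups with the following property. If $G$ is primitive of degree $t$, is not large-base, and its socle has no composition factor in $\mathcal T$, then
\[
\Irr(G)\le(2+\varepsilon)\log_3t+1.
\]
\end{thm}

The number $2$ cannot be lowered, even for height or relational complexity. Indeed, for even $n\ge4$, the group $\PSL_n(3)$ acting on $1$-spaces has degree less than $3^n$ and relational complexity $2n-2$ \cite{FKR}. We do not determine $\limsup\Irr(G)/\log t$ when $t\to\infty$ with no restriction on the socle; see Remark~\ref{r:HS}.

A by-product of the proof is that the lower bounds in \cite[Theorem 3.1]{KR} are exact.

\begin{thm}\label{t:pgl}
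Let $\PGL_n(q)$ act on $m$-spaces, where $1\le m\le n/2$. Then $\Irr(\PGL_n(q))$ equals $m(n-m)+1$ if $q=2$, and $m(n-m)+n$ if $q>2$.
\end{thm}

\subsection{Structure of the paper}
Our principal device is to regard the points of a flag variety as functions on another variety, and to measure an irredundant sequence by the transcendence degree of the field that it generates. This is set up in \S\ref{s:back}. In \S\ref{s:red} we reduce to almost simple groups. Subspace actions are treated in \S\ref{s:sub}, the other parabolic actions in \S\ref{s:par}, and all remaining actions in \S\ref{s:rest}. The proofs are completed in \S\ref{s:end}. Like \cite{GLS,KR}, we depend on the classification of finite simple groups and on published information about maximal subgroups.

\section{Some background lemmas}\label{s:back}

Let $\nu(n)$ be the number of prime factors of $n$, counted with multiplicity, and let $\ell(K)$ be the greatest length of a subgroup chain in a finite group $K$. Then $\ell(K)\le\nu(|K|)$, and $\ell(K)=\ell(N)+\ell(K/N)$ for $N\unlhd K$. We often use the inequality $1+\nu(f)\le f$.

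We call the passage from $G_{j-1}$ to $G_j$ \emph{step $j$}, and $|G_{j-1}:G_j|$ its \emph{index}. The following facts will be used without comment.
\begin{itemize}
\item If $K\le G$ and $N\unlhd G$, then $\Irr(K)\le\Irr(G)\le\Irr(N)+\ell(G/N)$ \cite[Lemma 2.8]{GLS}.
\item An irredundant sequence of length $k$ satisfies $k\le j+\ell(G_j)$ for every $j\le k$.
\item A sequence of vectors that is irredundant for a linear group is linearly independent.
\end{itemize}

Cameron, Solomon and Turull \cite{CST} found the lengths of the sporadic groups, and proved that $\ell(\Sym(n))=\lceil 3n/2\rceil-b_n-1$, where $b_n$ is the sum of the binary digits of $n$. Solomon and Turull \cite[Theorem 1]{ST} proved that a simple group of Lie type in characteristic $2$, other than $\PSU_{2i+1}(2)$, has length $\ell(B)+r_0$, where $B$ is a Borel subgroup and $r_0$ is the twisted rank. As $1+\nu(2^c-1)\le c$, it follows that
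\begin{equation}\label{e:ST}
\ell(\GL_c(2^e))\le e\binom{c+1}2-1\quad(c\ge1),\qquad \ell(K)\le f(N+r).
\end{equation}
Here $K$ is the inner-diagonal group of a simple group of Lie type over $\F_{2^f}$ that is not a unitary, Suzuki or Ree group, and $r$ and $N$ are the rank and the number of positive roots of the ambient algebraic group.

Now let $\Fb$ be the algebraic closure of $\F_p$, let $\mathbf G$ be a simply connected simple algebraic group over $\Fb$, and let $X=\mathbf G/\mathbf P$ be a flag variety of dimension $D$. Let $\lambda$ be the sum of the fundamental weights for the nodes outside the Levi factor of $\mathbf P$. The module $M=H^0(\lambda)$ is the space of linear forms on the affine cone $Y$ over the flag variety of type opposite to $X$. This cone is irreducible of dimension $D+1$. By Weyl's dimension formula its degree is
\begin{equation}\label{e:deg}
\delta=D!\prod\frac{\langle\lambda,\alpha^\vee\rangle}{\langle\rho,\alpha^\vee\rangle},
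\end{equation}
the product being over the positive roots $\alpha$ with $\langle\lambda,\alpha^\vee\rangle\ne0$; see \cite{GW}. The points $x\in X$ correspond bijectively to the conjugates $\langle v_x\rangle$ of the highest weight line of $M$. The subgroup $\widehat{\mathbf G}$ of $\GL(M)$ generated by $\mathbf G$ and the scalars acts on the function field $\Fb(Y)$.

\begin{lem}\label{l:field}
Let $x_1,\dots,x_k\in X$. For $2\le j\le k$, let $K_j\le\widehat{\mathbf G}$ fix the vectors $v_{x_1},\dots,v_{x_{j-1}}$, and let $n_j$ be the size of the $K_j$-orbit of $x_j$.
\begin{enumerate}
\item At most $D$ of the $n_j$ are infinite.
\item If $n_j\ge b\ge2$ for all $j$, then $k\le D+1+\log_b\delta$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $F_j=\Fb(v_{x_1},\dots,v_{x_j})\subseteq\Fb(Y)$. As $K_j$ fixes $F_{j-1}$ pointwise, $v_{x_j}$ is either transcendental over $F_{j-1}$ or algebraic of degree at least $n_j$. The first alternative occurs for at most $D+1$ values of $j$, one of which is $j=1$. This proves (1).

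Extend the $v_{x_j}$ of the first kind by elements of $M$ to a transcendence basis $u_0,\dots,u_D$ of $\Fb(Y)$. The degree of an algebraic extension is unchanged when independent transcendentals are adjoined to both fields. Hence $[\Fb(Y):\Fb(u_0,\dots,u_D)]\ge b^{k-D-1}$. The $u_i$ are linear forms, so this degree is at most $\delta$ by B\'ezout's theorem.
\end{proof}

\section{Product actions and the reduction to almost simple groups}\label{s:red}

To preserve the constant we need an exact formula for product actions.

\begin{lem}\label{l:prod}
Let $A$ be primitive and non-regular on $\Delta$, and let $W=A\wr\Sym(r)$ act on $\Delta^r$. Then
\[
\Irr(W)=r(\Irr(A)-1)+1.
\]
\end{lem}

\begin{proof}
The base group attains this value, by \cite[Lemma 2.6]{GLS}. For the upper bound put $h=\Irr(A)-1$, and take an irredundant sequence for $W$. Its first $j\ge1$ terms determine a tuple in $\Delta^j$ for each of the $r$ coordinates. Call two coordinates equivalent if their tuples are $A$-conjugate. For an equivalence class $C$, let $A_C$ be the stabilizer in $A$ of one of its tuples. Then $|W_j|=\prod_C|A_C|^{|C|}\,|C|!$. Define
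\[
\Phi_j=\sum_C\bigl(\Irr(A_C)+(|C|-1)h\bigr).
\]
As $\Phi_1=rh$ and $\Phi_j\ge0$, it suffices to show that $\Phi_j$ strictly decreases.

A point stabilizer in $A$ fixes only one point, so $\Irr(A_C)\le h-1$ unless $C$ is the class of constant tuples. If a step splits $C$ into $s$ classes, their total contribution is therefore at most
\[
\Irr(A_C)+(s-1)(h-1)+(|C|-s)h,
\]
which is $s-1$ less than the contribution of $C$. If no class splits, then some $A_C$ is replaced by a proper subgroup stabilizing one more point, and $\Irr(A_C)$ decreases.
\end{proof}

\begin{prop}\label{p:red}
It suffices to prove Theorems~\ref{t:main} and~\ref{t:asym} for almost simple groups.
\end{prop}

\begin{proof}
If $G$ has a regular normal subgroup or is of simple diagonal type, then $\Irr(G)\le\log t+1$ by \cite[Propositions 3.1 and 4.1]{GLS}. Lemma~\ref{l:prod} extends this bound to compound diagonal type. We have $\log t+1<\kappa\log t$ for $t\ge4$, and $\Irr(G)\le t-1<\kappa\log t$ for $t\le3$.

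By the O'Nan--Scott theorem, any other primitive group $G$ that is not almost simple lies in some $A\wr\Sym(r)$ acting on $\Delta^r$. Here $r\ge2$, the group $A$ is almost simple and primitive on $\Delta$, and $G$ contains $\mathrm{Soc}(A)^r$. If $G$ is not large-base, then neither is $A$. By Lemma~\ref{l:prod}, the bound of Theorem~\ref{t:asym} passes from $A$ to $G$, and $\Irr(A)\le\kappa\log|\Delta|$ gives $\Irr(G)\le\kappa\log t-(r-1)<\kappa\log t$.
\end{proof}

From now on $G$ is almost simple, primitive and not large-base, with socle $T$ and point stabilizer $H$. Our goal is to show that, unless $(G,t)=(\spo M_{24},24)$,
\begin{equation}\label{e:goal}
\Irr(G)<\kappa\log t.
\end{equation}
When $T$ is of Lie type over $\F_q$, we write $q=p^f$ with $p$ prime.

\section{Almost simple groups: subspace actions}\label{s:sub}

\subsection{Linear groups, and odd characteristic}
As in \cite{GLS,KR}, we pass to the algebra of matrices preserving the chosen subspaces. We control it by Lemma~\ref{l:field} rather than by its dimension.

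\begin{lem}\label{l:alg}
Let $V=\Fb^n$.
\begin{enumerate}
\item If $\Gamma=\GL(V)$ acts on a flag variety $X$ of dimension $D$, then $\Irr(\Gamma)\le D+n$.
\item If $\GL_n(2)$ acts on the $\F_2$-points of such a variety, then $\Irr(\GL_n(2))\le D+1$.
\item Let $p$ be odd, and let $V$ be symplectic or orthogonal. Let $X$ be an irreducible component, of dimension $D$, of the variety of totally singular $m$-spaces, and let $\Gamma$ be the group of isometries preserving $X$. Then $\Irr(\Gamma)\le D+n+\lfloor(n-m)/2\rfloor$.
\end{enumerate}
\end{lem}

\begin{proof}
We prove (1) and (3) together. Let $x_1,\dots,x_k$ be irredundant. Let $A_j$ be the algebra of endomorphisms preserving all subspaces occurring in $x_1,\dots,x_j$ and, in (3), also their perpendicular spaces. In (1), $\Gamma_j$ is the unit group of $A_j$. In (3), $A_j$ is closed under the adjoint map $*$, and $\Gamma_j=\{g\in A_j:gg^*=1\}$ for $j\ge1$. In both cases $\Gamma_j$ maps onto the corresponding group of $A_j/\mathrm{rad}\,A_j$, with connected unipotent kernel; in (3) this uses that $p$ is odd. The quotient is a product of general linear, symplectic and orthogonal groups, whose natural modules and their duals account for the simple $A_j$-modules.

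A unipotent element fixing $x$ also fixes $v_x$. So, by Lemma~\ref{l:field}(1), there are at most $D$ values $j\ge2$ for which a connected unipotent subgroup of $\Gamma_{j-1}$ moves $x_j$.

Consider any other $j\ge2$, so that $\Gamma_j$ contains every connected unipotent subgroup of $\Gamma_{j-1}$. Then each simple $A_{j-1}$-module remains simple for $A_j$, except perhaps the natural module of a factor $\mathrm O_2$. Suppose that they all remain simple and pairwise non-isomorphic. By the density theorem $A_j$ maps onto $A_{j-1}/\mathrm{rad}\,A_{j-1}$, and so $\Gamma_j=\Gamma_{j-1}$, a contradiction. Hence one of the following occurs.
\begin{itemize}
\item The sum of the dimensions of the distinct simple modules decreases. This sum never increases and lies between $1$ and $n$, so this happens at most $n-1$ times.
\item We are in case (3), and a self-dual simple module of dimension $2$ becomes reducible. Since $V/x_1^\perp$ is dual to $x_1$, this module is a composition factor of $x_1^\perp$. The number of $1$-dimensional composition factors of $x_1^\perp$ then grows by at least $2$, so this happens at most $\lfloor(n-m)/2\rfloor$ times.
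\end{itemize}
This proves (1) and (3).

For (2), let $j\ge2$. Choose $g\in\GL_n(2)$, either unipotent or of odd order, that fixes $x_1,\dots,x_{j-1}$ and moves $x_j$. If $g$ is unipotent, let $K_j=1+(g-1)\Fb[g]$. Otherwise $\F_2[g]$ is a product of fields, and we let $K_j\subseteq\Fb[g]$ be the product of their norm-one tori. In both cases $K_j$ is connected, and it contains $g$ (in the second case because $\F_2^\times=1$). It also preserves, and has determinant $1$ on, every $g$-invariant subspace defined over $\F_2$. So $K_j$ fixes $v_{x_1},\dots,v_{x_{j-1}}$, and its orbit through $x_j$ is infinite. Now apply Lemma~\ref{l:field}(1).
\end{proof}

Parts (1) and (2), with the lower bounds of \cite[Theorem 3.1]{KR}, prove Theorem~\ref{t:pgl}. Over $\Fb$ every similarity is a scalar multiple of an isometry, so part (3) applies to finite groups of similarities. We need one small refinement.

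\begin{lem}\label{l:three}
The isometry group of a non-degenerate quadratic form on $\F_3^n$, acting on $1$-spaces, has $\Irr\le2n-2$.
\end{lem}

\begin{proof}
Let $E_j$ be the group induced by the $j$th stabilizer on $x_1+\dots+x_j$. A step that does not enlarge this span at least halves $|E_j|$. A step that enlarges it at most doubles $|E_j|$, and can increase $|E_j|$ only if $x_j$ is orthogonal to all earlier terms. There are at most $n-1$ such increases, since the last of $n$ independent, pairwise orthogonal $1$-spaces is determined by the others. As $|E_0|=1$ and $-1\in E_k$, at most $n-2$ steps leave the span unchanged.
\end{proof}

\subsection{Totally singular subspaces in characteristic two}
The arguments of \cite[\S7]{GLS} and \cite[\S3]{KR} follow the sum of the chosen subspaces. Here we follow their intersection as well. Write $z_+=\max(z,0)$.

\begin{lem}\label{l:even}
Let $V$ be a non-degenerate symplectic, unitary or orthogonal space of dimension $n=2m+u$ over a field of order $Q=2^e$, and put $w=mu+\binom m2$. If $\Gamma$ is the isometry group of $V$ acting on totally singular $m$-spaces, then
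\[
\Irr(\Gamma)\le1+e(w+m)+\min(m,u).
\]
\end{lem}

\begin{proof}
Let $W_1,\dots,W_k$ be irredundant. Put
\[
R_j=\bigcap_{i\le j}W_i,\quad S_j=\sum_{i\le j}W_i,\quad a_j=m-\dim R_j\le m,\quad b_j=\dim S_j-m\le m+u.
\]
Note that $R_j\le S_j^\perp$. Let $E_j$ be the group induced by $\Gamma_j$ on $S_j/R_j$, and let $N_j$ be the kernel of the natural map $E_j\to E_{j-1}$. If $(a_j,b_j)=(a_{j-1},b_{j-1})$, this map is a proper inclusion. Call the other steps $j\ge2$ \emph{expanding}. Since $E_1=1$,
\begin{equation}\label{e:exp}
k\le1+\sum_{j\text{ expanding}}(1+\ell(N_j)).
\end{equation}

Fix an expanding step $j$. Write $W=W_j$, $S=S_{j-1}$, $a=a_j$, $b=b_j$, and
\[
\alpha=a-a_{j-1},\qquad\beta=b-b_{j-1},\qquad s=(b-u)_+.
\]
For $g\in N_j$, the map $g-1$ induces a linear map from the $b$-space $S/(W\cap S)$ to the $\alpha$-space $R_{j-1}/R_j$, which embeds in it. So the group induced by $N_j$ on $S/R_j$ lies in an extension of a group of order $Q^{\alpha(b-\alpha)}$ by $\GL_\alpha(Q)$.

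Suppose that $g\in N_j$ is trivial on $S/R_j$, and put $Z=W\cap S^\perp$. As $g$ preserves the form, it is determined by a linear map $g-1$ from the $\beta$-space $W/(W\cap S)$ to $Z/R_j$. Write $\dim Z/R_j=a-\sigma$ and $\dim Z/(Z\cap S)=c$. These elements $g$ then lie in an extension of a group of order $Q^{\beta(a-\sigma)-c^2}$ by $\GL_c(Q)$. By \eqref{e:ST},
\begin{equation}\label{e:N}
\ell(N_j)\le e\Bigl(\alpha b-\tbinom\alpha2+\beta(a-\sigma)-\tbinom c2\Bigr),
\end{equation}
with strict inequality unless $\alpha=c=0$.

From $Z\le W\cap S_j^\perp$ we get $\sigma\ge s$, and from $Z\cap S\le W\cap S$ we get $\sigma\ge\beta-c$. Thus $\max(i,s)\le\sigma+(i-\beta+c)_+$ for all $i$, and so
\begin{equation}\label{e:sig}
\binom\beta2+\sum_{i=0}^{\beta-1}(s-i)_+=\sum_{i=0}^{\beta-1}\max(i,s)\le\beta\sigma+\binom c2.
\end{equation}
This inequality is strict if $c=0$ and $s<\beta$. Define $\omega_j=a_jb_j-\sum_{z=1}^{b_j}(z-u)_+$. Then $\omega_1=0$, $\omega_k\le w$, and
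\[
\omega_j-\omega_{j-1}=\alpha b+\beta a-\alpha\beta-\sum_{i=0}^{\beta-1}(s-i)_+.
\]
Since $\alpha\beta-\binom\alpha2-\binom\beta2\le\min(\alpha,\beta)$, the inequalities \eqref{e:N} and \eqref{e:sig} give
\[
1+\ell(N_j)\le e\bigl(\omega_j-\omega_{j-1}+\min(\alpha,\beta)\bigr)+\eta,
\]
where $\eta=1$ if $\alpha=0$ and $s\ge\beta$, and $\eta=0$ otherwise.

Now sum over the expanding steps. We have $\sum\min(\alpha,\beta)\le m$ and $\sum(\min(\alpha,\beta)+\eta)\le\sum\beta\le m+u$. Also $\sum\eta\le m$, because $\eta=1$ forces $u\le b_{j-1}<b_j$. Hence $\sum(e\min(\alpha,\beta)+\eta)\le em+\min(m,u)$, and \eqref{e:exp} gives the result.
\end{proof}

\subsection{Comparison with the degree}
Let $T$ be linear ($n\ge2$), unitary ($n\ge3$), symplectic ($n\ge4$) or orthogonal ($n\ge7$); we abbreviate these types to L, U, S and O. The natural module has dimension $n$ over a field of order $Q=p^e$, where $Q=q^2$ in type U and $Q=q$ otherwise.

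By a \emph{subspace action} we mean one that is permutation isomorphic to an action in Table~\ref{tab:sub}. In line 1 we also allow type O with $n=5$ and $q$ odd, and with $n=6$ provided that $q=2$ or the $1$-spaces are non-singular. The actions of $\PSU_4(2)$ of degrees $27$ and $36$ are regarded as actions of $\Omega_6^-(2)$. In the table $m\le n/2$, and $m\ge2$ except for pairs of subspaces, which have dimensions $m$ and $n-m$. We put $d=m(n-m)$, and take $u$ and $w$ from Lemma~\ref{l:even}. In line 2, $D=d$ for $m$-spaces and $D=m(2n-3m)$ for pairs. In lines 6 and 7, $D=w+m$ in type S, where $n\ge6$, and $D=w$ in type O.

\begin{table}[ht]
\small
\begin{tabular}{cllll}
\toprule
&Type&Elements of $\Omega$&Upper bound for $\Irr(G)$&Lower bound for $t$\\
\midrule
1&L, S; U; O&$1$-spaces&$2n-1+\nu(e)$\quad[$n$]&$q^{n-1}$; $q^{2n-3}$; $q^{n-2}$\\
2&L&$m$-spaces, incident pairs&$D+n+1+\nu(f)$\quad[$D+2$]&$q^D$\\
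3&L&complementary pairs&$2(d+n)+\nu(f)$\quad[$2d+2$]&$q^{2d}$\\
4&U, S, O&non-degenerate $m$-spaces&$d+n+\nu(e)$\quad[$d+1$]&$Q^d/5$\\
5&U&totally singular $m$-spaces&$d+n+\nu(e)$&$q^{m(2n-3m)}$\\
6&S, O, $q$ odd&totally singular $m$-spaces&$D+n+\lfloor\frac{n-m}2\rfloor+\nu(f)$&$q^D$\\
7&S, O, $q$ even&totally singular $m$-spaces&$1+f(w+m)+\min(m,u)+\nu(f)$&$q^D$\\
8&S, $q$ even&quadratic forms of one type&$n+1+\nu(f)$&$q^{n/2}(q^{n/2}-1)/2$\\
\bottomrule
\end{tabular}
\smallskip
\caption{Subspace actions. Bounds in square brackets apply when $Q=2$. Add $2$ to the bound if $G$ involves triality.}\label{tab:sub}
\end{table}

\begin{prop}\label{p:sub}
The bounds in Table~\ref{tab:sub} hold. Every subspace action satisfies \eqref{e:goal}, except possibly those of type {\rm O} in line $7$ with $(n,m)\in\{(8,2),(8,3),(10,5)\}$.
\end{prop}

\begin{proof}
The upper bounds in lines 1--7 come from Lemmas~\ref{l:alg} and~\ref{l:even}, after adding the length of the group of field and graph automorphisms. For line 3, note that in a sequence of pairs that is irredundant for $\GL_n(q)$, each step is irredundant for one of the two component sequences, and the first step is irredundant for both. Line 8 is proved in \cite[\S6.2]{GLS}. The lower bounds follow from the degrees in \cite[Table 4.1.2]{BG}.

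We make three adjustments. In line 1, for type O with $q=3$ and $n\in\{5,6,7,9\}$, the group $G$ is induced by isometries, and we use the bound $2n-2$ of Lemma~\ref{l:three}. In line 5, for $q=2$ and $n=2m$, we use the bound $m^2+m+2$ given by Lemma~\ref{l:even}. Finally, triality moves totally singular $4$-spaces of $\POm_8^+(q)$ to line 1.

Now compare the last two columns, recalling that $\PSL_2(4)$ on $1$-spaces is large-base. For instance, in line 7 it is enough that $1+\min(m,u)\le D/2$ in type S, and that $1+m+\min(m,u)\le D/2$ in type O; this fails only in the three excluded cases. In the other lines the comparison gives \eqref{e:goal} except in the following cases, where it follows from the true degree.
\[
\begin{array}{c|cccccc}
T&\PSL_3(2)&\PSL_3(3)&\PSL_3(3)&\PSU_4(2)&\POm_6^\pm(3)&\POm_8^\pm(3)\\\hline
\text{line}&2&1&3&1&1&1\\
\Irr(G)\le&5&5&10&8&10&15\\
t\ge&21&13&117&40&117&1066
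\end{array}
\]
\[
\begin{array}{c|cccc}
T&\Sp_6(2)&\PSU_6(2)&\Omega_7(3)&\POm_8^+(3)\\\hline
\text{line},\ m&4,\ 2&5,\ 3&6,\ 3&6,\ 2\\
\Irr(G)\le&9&14&15&22\\
t&336&891&1120&36400
\end{array}
\]
\end{proof}

\section{Almost simple groups: the other parabolic actions}\label{s:par}

\begin{prop}\label{p:par}
If $T$ is of Lie type and $H\cap T$ is parabolic, then \eqref{e:goal} holds.
\end{prop}

For the Suzuki and Ree groups, including ${}^2F_4(2)'$, the order formulae give $1+\nu(|H|)<\kappa\log t$, so we exclude these groups. By Proposition~\ref{p:sub}, the classical cases that remain are the three listed there, the Borel subgroup of $\Sp_4(2^f)$, and the triality-invariant parabolic subgroup of $\POm_8^+(q)$ with Levi factor of type $A_1$.

Let $K$ be the inner-diagonal group of $T$. It acts on $\Omega$, and a point stabilizer is a parabolic subgroup $P$, with Levi factor $L$. Let $\Delta$ be the (twisted) Dynkin diagram, in Bourbaki's numbering, and let $J_0$ be the set of nodes outside $L$. Let $D$ be the dimension of the flag variety, so that $t>q^D$, and let $W_L$ be the absolute Weyl group of $L$. The symbols $N$ and $r$ are as in \eqref{e:ST}. We have
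\[
\Irr(G)\le\Irr(K)+\gamma+\nu(f),
\]
where $\gamma=2$ if $T=\POm_8^+(q)$ and $G$ involves triality, $\gamma=1$ in the other cases in which $T$ is twisted or $G$ involves a graph automorphism, and $\gamma=0$ otherwise.

\subsection{Flag varieties of small dimension}
We begin with the cases in Table~\ref{tab:small}. The degrees $\delta$ are given by \eqref{e:deg}.

\begin{table}[ht]
\small
\begin{tabular}{lcrrrrrr}
\toprule
&&&&&$\nu(|L|_2)$&\multicolumn{2}{c}{$\Irr(G)\le$}\\
Type&Node&$D$&$\delta$&$\nu(|W_L|)$&for $q=3$&$q=3$&$q=4$\\
\midrule
$D_5$, $q$ even&5&10&12&5&&&30\\
$F_4$&4&15&78&5&11&30&36\\
$F_4$&1&15&4992&5&11&34&42\\
$E_6$&1 or 6&16&78&9&17&37&45\\
$E_7$&7&27&13110&12&18&54&68\\
$E_6$, ${}^2E_6$&2 (untwisted label)&21&151164&7&$\le15$&48&60\\
$E_7$&1&33&141430680&12&22&73&88\\
$E_8$&8&57&126937516885200&16&25&112&137\\
\bottomrule
\end{tabular}
\smallskip
\caption{Flag varieties of small dimension.}\label{tab:small}
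\end{table}

Let $\pi$ be the set of prime divisors of $q-1$. In each case the module $M$ of \S\ref{s:back} is defined over $\F_q$. Suppose that a step $j\ge2$ for $K$ has index divisible by a prime $s\notin\pi$. Then some $s$-element of $K_{j-1}$ moves $x_j$. It lifts to an $\F_q$-rational $s$-element of $\widehat{\mathbf G}$, and this fixes $v_{x_1},\dots,v_{x_{j-1}}$ because $s\nmid q-1$. Lemma~\ref{l:field}(2) therefore applies to $x_1$ and these $x_j$, with $b=2$ for even $q$ and $b=3$ for odd $q$. The product of the indices of the other steps divides $|L|_\pi$. Hence
\begin{equation}\label{e:bez}
\Irr(G)\le D+1+\lfloor\log_b\delta\rfloor+\nu(|L|_\pi)+\gamma+\nu(f).
\end{equation}
The order formula shows that $|L|_\pi$ divides $(q^2-1)^r|W_L|$. For $q\ge4$ this makes the right side of \eqref{e:bez} less than $\kappa D\log q$. (For $q\ge7$ it suffices to use $\nu(q^2-1)\le2\log q$, or $\nu(q^2-1)\le2\log_3q$ if $q$ is even.) For $q=3$ the values in the table give the same conclusion.

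For $q=2$, the set $\pi$ is empty, and \eqref{e:bez} gives $14$, $22$, $23$ and $41$ in lines 1, 2, 4 and 5 of the table. Each is less than $\kappa D$. Line 3 is equivalent to line 2 under a graph automorphism. This leaves the last three lines with $q=2$.

\subsection{Root elements over $\F_2$}
Let $\mathfrak g$ be the Chevalley Lie algebra of simply connected type $E_6$, $E_7$ or $E_8$ over $\Fb$, where $p=2$. It has an invariant symmetric form with $\langle e_\alpha,e_{-\alpha}\rangle=1$ and $\langle h_\alpha,h_\beta\rangle=(\alpha,\beta)\bmod2$, where roots have square length $2$. Let $Y$ now be the orbit of root elements in $\mathfrak g$; it is irreducible of dimension $D+1$. The root subgroup $U_x$ of $x\in Y$ consists of the maps
\[
u_x(s):y\mapsto y+s[x,y]+s^2\langle x,y\rangle x\qquad(s\in\Fb).
\]

\begin{lem}\label{l:root}
Suppose that an element $g$ of the adjoint algebraic group interchanges two linearly independent elements $x,x'\in Y$. Then the function $\varphi_g(y)=\langle y,gy\rangle$ on $Y$ is not $U_x$-invariant.
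\end{lem}

\begin{proof}
In $\varphi_g(u_x(s)y)$ the coefficient of $s^4$ is $\langle x,y\rangle^2\langle x,x'\rangle$. Since $\langle x,gy\rangle=\langle x',y\rangle$, the coefficient of $s^2$ is
\[
\psi(y)=B(y,gy),\qquad\text{where } B(a,b)=\langle[x,a],[x',b]\rangle.
\]
So we may assume that $\langle x,x'\rangle=0$, and must show that $\psi\ne0$ on $Y$. By the Bruhat decomposition we may take $x=e_\alpha$ and $x'=e_\beta$, with $(\alpha,\beta)\in\{1,-1,0\}$.

\emph{Case $(\alpha,\beta)=1$.} Evaluating on the Chevalley basis gives $B(a,b)=\langle x,a\rangle\langle x',b\rangle+\langle x',a\rangle\langle x,b\rangle$. Hence $\psi(y)=\langle x+x',y\rangle^2$, and $\psi(e_{-\alpha})=1$.

\emph{Case $(\alpha,\beta)=-1$.} Here $g$ fixes $[x,x']=e_\theta$, where $\theta=\alpha+\beta$. Grade $\mathfrak g$ by $(\theta,\cdot)$. Write $g=ul$, where $u$ is in the unipotent radical of the stabilizer of $\langle e_\theta\rangle$, and $l$ preserves the grading and fixes $e_{\pm\theta}$. Then $l$ interchanges $e_\alpha$ and $e_\beta$. It therefore maps $e_{-\alpha}=[e_{-\theta},e_\beta]$ to $e_{-\beta}$, and $h_\alpha$ to $h_\beta$. So $gh_\alpha-h_\beta$ is a sum of terms of positive degree, and
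\[
\psi(e_{-\alpha})=\langle h_\alpha,gh_\alpha\rangle=\langle h_\alpha,h_\beta\rangle=1.
\]

\emph{Case $(\alpha,\beta)=0$.} Let $E$ be the set of roots $\mu$ with $(\mu,\alpha)=(\mu,\beta)=1$. The $e_\mu$ with $\mu\in E$ span the $g$-invariant space $\mathfrak e=[x,[x',\mathfrak g]]$, and
\[
B(a,b)=\sum_{\mu\in E}\langle e_\mu,a\rangle\langle e_{\alpha+\beta-\mu},b\rangle.
\]
Thus $B$ induces a non-degenerate alternating form on $\mathfrak g/\mathfrak e^\perp\cong\mathfrak e^*$. The projection $Y\to\mathfrak e^*$ is surjective. Indeed, in the grading by $(\alpha,\cdot)$, the conjugates of $e_{-\alpha}$ under the unipotent radical of the stabilizer of $\langle x\rangle$ have arbitrary components in degree $-1$.

Suppose that $\psi=0$. Then the form $B(a,(g-1)b)$ on $\mathfrak e^*$ is alternating, so $g-1$ has even rank on $\mathfrak e$, and hence odd rank on $S=\Fb x\oplus\Fb x'\oplus\mathfrak e$. Now $S$ is the top piece of the grading by $(\alpha+\beta,\cdot)$. Its stabilizer is a parabolic subgroup, and $S$ is the natural orthogonal module for a Levi factor of type $D_4$, $D_5$ or $D_7$, with $x,x'$ a hyperbolic pair. As parabolic subgroups are connected, $g$ induces on $S$ an isometry of Dickson invariant $0$. This means that $g-1$ has even rank on $S$, a contradiction.
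\end{proof}

Return to the last three lines of Table~\ref{tab:small} with $q=2$, and identify $\Omega$ with the set of $\F_2$-rational elements of $Y$. Let $x_1,\dots,x_k$ be irredundant for $K$. Let $F_j$ be the field of invariants in $\Fb(Y)$ of the connected group $\langle U_{x_1},\dots,U_{x_j}\rangle$. Each $F_j$ is algebraically closed in $\Fb(Y)$, and $F_1$ has transcendence degree $D$. So $F_j\ne F_{j-1}$ for at most $D$ values $j\ge2$.

If step $j\ge2$ has even index, then a $2$-element of $K_{j-1}$ moves $x_j$, and a suitable power $g$ of it interchanges $x_j$ with another point. As $g$ centralizes $U_{x_i}$ for $i<j$, we have $\varphi_g\in F_{j-1}$. By Lemma~\ref{l:root}, $\varphi_g\notin F_j$. Therefore
\[
\Irr(G)\le1+D+\nu(|L|_{2'})+\gamma.
\]
For $E_6(2)$, $E_7(2)$ and $E_8(2)$ the right side is $31$, $49$ and $82$, and these are less than $\kappa D$. For ${}^2E_6(2)$ it is $33$, while $t=3968055$ and $\kappa\log t>33.4$. This completes Table~\ref{tab:small}.

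\subsection{Flag varieties of large dimension}
In the remaining cases the trivial bound $1+\ell(P)$ is nearly good enough, and the next lemma supplies the necessary saving. For $s\in\Delta$, let $q_s$ be the order of the corresponding root subgroup. Say that $s$ is \emph{separating} if some component of $\Delta\setminus\{s\}$ is disjoint from $J_0$. Define $\Sigma$ by
\[
q^\Sigma=\prod_{s\in\Delta}q_s\prod_{s\text{ separating}}q_s.
\]

\begin{lem}\label{l:res}
$\Irr(K)\le1+\ell(P)+|J_0|-f\Sigma$.
\end{lem}

\begin{proof}
Write $P_I$ and $W_I$ for the standard parabolic subgroups of $K$ and of its Weyl group with Levi nodes $I$. Put $J=\Delta\setminus J_0$, and let $o\in\Omega$ be fixed by $P=P_J$.

Let $A\subseteq\Delta$ be a set each of whose components meets $J_0$. Let $\partial A$ consist of the nodes outside $A$ that lie in $J_0$ or are adjacent to $A$. Put $I=\Delta\setminus\partial A$ and $C=I\setminus A$. Let $N_A$ be generated by $O_p(P_I)$ and the positive and negative root subgroups for the nodes of $C$. This is a normal subgroup of $P_I$ fixing $o$, so it fixes the orbit $P_Io$ pointwise.

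Take an irredundant sequence $x_1,\dots,x_k$ with $K_k=1$. We attach to each $j\ge1$ a set $A$ as above such that, after conjugating the whole sequence,
\[
x_1,\dots,x_j\in P_Io\quad\text{and}\quad K_j\le P_I.
\]
In particular $N_A\unlhd K_j$. For $j=1$ take $A=\emptyset$. If $x_{j+1}\in P_Io$, keep $A$ unchanged. Otherwise call step $j+1$ a \emph{jump}. Conjugating by $P_I$, we may then assume that $x_{j+1}=wo$, where $w\ne1$ is the shortest element of $W_IwW_J$. The left descents of $w$ lie in $\partial A$ and its right descents lie in $J_0$. In particular, every component of $\mathrm{supp}(w)$ meets $J_0$. Replace $A$ by $A'=A\cup\mathrm{supp}(w)$.

By \cite[\S2.8]{Car},
\[
(P_I\cap wP_Jw^{-1})\,O_p(P_I)=P_{I_w},\qquad\text{where } I_w=I\cap wJw^{-1}.
\]
A node of $\partial A'\setminus\partial A$ lies outside $\mathrm{supp}(w)$ and is adjacent to it. So $w^{-1}$ sends its simple root to a non-simple root, and the node lies in $C\setminus I_w$. Thus $I_w\cap\partial A'=\emptyset$, and $A'$ has the required properties.

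Let $q_w$ be the product of the $q_s$ over the letters of a reduced word for $w$. The orbit of $x_{j+1}$ under $O_p(P_I)$ has size $q_w$. Moreover the stabilizer of $x_{j+1}$ in $N_A$ maps into the parabolic subgroup of $N_A/O_p(P_I)$ with Levi nodes $C\cap I_w$. By the additivity of $\ell$,
\[
\ell(K_j)-\ell(K_{j+1})\ge\nu(q_w)+|C\setminus I_w|\ge\nu(q_w)+|\partial A'\setminus\partial A|.
\]
Each jump moves a node from $\partial A$ into $A$, and $\partial\emptyset=J_0$. So the number of jumps is at most $|J_0|+\sum|\partial A'\setminus\partial A|$. Every other step lowers $\ell$ by at least $1$, and therefore
\[
k-1\le\ell(P)+|J_0|-\sum_{\text{jumps}}\nu(q_w).
\]

Fix a reduced word for each jump. Since $K_k=1$, the final set $A$ is $\Delta$, so every node occurs in some word. It remains to show that a separating node $s$ occurs at least twice in total. Let $\Theta$ be a component of $\Delta\setminus\{s\}$ disjoint from $J_0$, and consider the first word with a letter in $\Theta$. It contains $s$, because every component of its support meets $J_0$. If $s$ has not occurred in an earlier word, then $\Theta\cap\partial A=\emptyset$ at this jump, so $w$ has no left or right descent in $\Theta$. Then $s$ occurs both before the first letter from $\Theta$ and after the last one.
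\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:par}]
Table~\ref{tab:large} covers all cases that are left. In it $v=\nu(|W_L|_2)$.

\begin{table}[ht]
\small
\begin{tabular}{lrrrrrrr}
\toprule
Type&$N$&$r$&$D\ge$&$\Sigma\ge$&$v\le$&$|J_0|\le$&$\gamma\le$\\
\midrule
$E_8$&120&8&78&13&10&1&0\\
$E_7$&63&7&42&11&8&1&0\\
$E_6$&36&6&24&7&6&2&1\\
${}^2E_6$&36&6&24&9&6&1&1\\
$F_4$&24&4&20&4&3&2&1\\
${}^3D_4$&12&4&9&5&3&1&1\\
$G_2$, $P$ maximal&6&2&5&3&1&1&0\\
$G_2$, $P$ Borel, $p=3$&6&2&6&2&0&2&1\\
$D_4$, $J_0=\{1,3,4\}$&12&4&11&4&1&3&2\\
$D_4$ or ${}^2D_4$, $D=9$, $p=2$&12&4&9&5&&2&2\\
$B_2$, $P$ Borel, $p=2$&4&2&4&2&&2&1\\
\bottomrule
\end{tabular}
\smallskip
\caption{The remaining parabolic actions.}\label{tab:large}
\end{table}

Suppose that $q$ is even. As $\ell(P)+|J_0|\le\ell(K)$, Lemma~\ref{l:res} and \eqref{e:ST} give
\[
\Irr(G)\le f(N+r-\Sigma)+1+\gamma+\nu(f).
\]
This is less than $\kappa fD$ with two exceptions. For $E_6(2)$ with $J_0=\{1,6\}$ the bound is $37$ and $t>2^{26}$. For $\Omega_8^+(2)$ with $J_0=\{2\}$ the bound is $14$ and $t=1575$. Both satisfy \eqref{e:goal}.

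Suppose that $q$ is odd, and put $z=\log_3q\ge f$. We have $|L|_{p'}<q^{N-D+r}$ and $|L|_2\le(q+1)^r2^v\le2^{(2r+v)z}$. Every positive integer $a$ satisfies $\nu(a)\le\log_3a+0.37\log a_2$, where $a_2$ is the $2$-part of $a$. Since $\ell(P)\le fN+\nu(|L|_{p'})$, Lemma~\ref{l:res} gives
\[
\Irr(G)\le z\,(2N-D+1.74r+0.37v+1+|J_0|+\gamma-\Sigma).
\]
As $\kappa\log t>2.41Dz$, it suffices that
\[
2N+1.74r+0.37v+1+|J_0|+\gamma-\Sigma\le3.41D.
\]
This holds in each of the first nine lines of the table.
\end{proof}

\section{Almost simple groups: the remaining actions}\label{s:rest}

Since $\Irr(G)\le1+\ell(H)$, the inequality \eqref{e:goal} follows from
\begin{equation}\label{e:test}
1+\nu(|H|)<\kappa\log t.
\end{equation}
This condition involves only group orders, and it holds whenever $2|H|\le t^{3/2}$. In each family below we read off from the known maximal subgroups the cases where it may fail, and treat those separately. Orders, subdegrees and permutation characters of individual groups are taken from \cite{Atlas}.

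\subsection{Alternating groups}
We regard $\Alt(5)$ and $\Alt(6)$ as linear groups.

\begin{lem}\label{l:alt}
If $T=\Alt(n)$ with $n\ge7$, then \eqref{e:goal} holds.
\end{lem}

\begin{proof}
We have $\Irr(G)\le\ell(\Sym(n))\le3(n-1)/2$, so we may assume that $t<2^{n-1}$. As $G$ is not large-base, $H$ is transitive on $\{1,\dots,n\}$.

Suppose that $H$ is primitive. Bochert's bound $2t\ge\lfloor(n+1)/2\rfloor!$ gives $n\le16$, and the list of primitive groups of small degree then gives $n\le9$ and $t\in\{15,120\}$; see \cite{DM} for both. If $t=15$, then $G\le\GL_4(2)$ acts on non-zero vectors and $\Irr(G)\le4$. If $t=120$, then $\nu(|H|)\le7$ and \eqref{e:test} holds.

Otherwise $\Omega$ is the set of partitions into $a$ parts of size $b$, and $t=\prod_{i=1}^a\binom{ib-1}{b-1}$. If $a\ge3$, then $t<2^{n-1}$ forces $(n,t)=(8,105)$, and $\ell(\Sym(8))=10<\kappa\log105$. If $a=2$, the partitions are vectors in $\F_2^n/\langle(1,\dots,1)\rangle$. So $\Irr(G)\le n-1$, which is less than $\kappa\log\bigl(\frac12\binom n{n/2}\bigr)$ for $n\ge8$.
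\end{proof}

\subsection{Groups of Lie type}

\begin{lem}\label{l:lie}
If $T$ is of Lie type, then \eqref{e:goal} holds.
\end{lem}

\begin{proof}
We may assume that the action is not covered by Proposition~\ref{p:sub}, Proposition~\ref{p:par} or Lemma~\ref{l:alt}.

Let $T$ be classical. By \cite[Theorem 4.1]{Lie85}, either $H$ is geometric, or its socle is $\Alt(n+1)$ or $\Alt(n+2)$, or $|H|<Q^{3n}$. The orders of the geometric subgroups are in \cite[Chapter 4]{KL}. Among those still under consideration, the largest relative to $T$ have type $\Sp_n$ in a linear or unitary group, type $\Sp_{n/2}\wr\Sym(2)$ or $\Sp_{n/2}(q^2)$ in a symplectic group, and type $\GL_{n/2}$ or $\mathrm{GU}_{n/2}$ in an orthogonal group. In every case $2|H|\le t^{3/2}$ for $n\ge13$, and
\begin{equation}\label{e:half}
|H|\le t^{1+o(1)}\quad\text{as }n\to\infty.
\end{equation}

For $n\le12$ we use the tables in \cite[Chapter 8]{BHR}. Only the subgroups with $|H\cap T|^3\ge|T|$ need attention, and these are collected in \cite{AB}. Suppose first that $H\cap T=G_2(q)$ and $T$ is $\Omega_7(q)$ or $\Sp_6(q)$. The spin module identifies $\Omega$ with a $\POm_8^+(q)$-orbit of non-singular $1$-spaces, so Proposition~\ref{p:sub} applies to an overgroup of $G$. In the other cases \eqref{e:test} holds, with five exceptions.
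\[
\begin{array}{c|ccccc}
T&\PSL_3(4)&\PSU_3(5)&\POm_8^+(3)&\PSU_4(3)&\PSU_6(2)\\\hline
t&56&50&28431&162&1408\\
H\le&\Alt(6).2^2&\Sym(7)&\Omega_8^+(2).\Sym(3)&\PSL_3(4).2^2&\PSU_4(3).2^2\\
\Irr(G)\le&8&8&19&11&14
\end{array}
\]
The first three bounds are $1+\ell(H)$. The last two come from the orders of the two-point stabilizers, the non-trivial subdegrees being $56,105$ and $567,840$ respectively. Each bound is less than $\kappa\log t$.

Let $T$ be exceptional. If $|H\cap T|^3<|T|$, then $2|H|\le t^{3/2}$. The other subgroups are listed in \cite[Theorems 5 and 7]{AB}. They satisfy \eqref{e:test}, except possibly when $(T,H\cap T)$ is $(G_2(4),\spo J_2)$, $(F_4(q),B_4(q))$ or $(E_6^\pm(q),F_4(q))$, up to automorphisms of $T$.

In the first case $t=416$ and $1+\ell(H)\le12$. In the second $t>q^{16}$, and in the third $t>q^{26}/4$. If $q=2$, then \eqref{e:ST} gives $1+\ell(H)\le21$ and $1+\ell(H)\le30$ in these two cases. If $q\ge3$, identify $\Omega$ with an orbit of vectors in the second case, and of $1$-spaces in the third, in a module of dimension $27$. This gives $\Irr(G)\le27+\nu(f)$ and, by Lemma~\ref{l:alg}(1), $\Irr(G)\le54+\nu(f)$ respectively. All of these bounds imply \eqref{e:goal}.
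\end{proof}

\subsection{Sporadic groups}

\begin{lem}\label{l:spor}
If $T$ is sporadic, then \eqref{e:goal} holds, unless $G=\spo M_{24}$ and $t=24$, in which case $\Irr(G)=7$.
\end{lem}

\begin{proof}
Consider first the natural actions of the Mathieu groups. The group $\spo M_{24}$ is $5$-transitive. The stabilizer of five points has orbits of lengths $3$ and $16$ on the other points, and the two resulting six-point stabilizers, of orders $16$ and $3$, act semiregularly on the points they move. So $\Irr(\spo M_{24})=7$, and hence $\Irr(\spo M_{23})=6$ and $\Irr(\spo M_{22}.2)\le6$. Sharp transitivity gives $\Irr(\spo M_{11})=4$ and $\Irr(\spo M_{12})=5$. The last four values satisfy \eqref{e:goal}.

By the lists of maximal subgroups in \cite{Atlas,Wil}, every other action satisfies \eqref{e:test}, except possibly those treated below. In the following cases we use $\Irr(G)\le\min(\ell(G),1+\ell(H))$ and the lengths from \cite{CST}.
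\[
\begin{array}{c|cccccc}
T&\spo M_{24}&\spo M_{24}&\spo J_2&\spo{HS}&\spo{Ru}&\spo{Co}_2\\\hline
t&276&759&100&176&4060&46575,\ 56925\\
\Irr(G)\le&12&14&9&11&17&22
\end{array}
\]
\[
\begin{array}{c|ccccc}
T&\spo{Co}_1&\spo{Fi}_{22}&\spo{Fi}_{23}&\spo{Fi}_{24}'&\mathbb B\\\hline
t&98280&14080&137632&306936&13571955000\\
\Irr(G)\le&23&21&25&27&46
\end{array}
\]
These bounds, and those obtained in the rest of the proof, are all less than $\kappa\log t$.

\emph{$\spo M_{11}$, $t=12$.} The action is $3$-transitive with three-point stabilizer of order $6$, so $\Irr(G)\le5$.

\emph{$\spo M_{22}$, $t=77$.} The two-point stabilizers in $\spo M_{22}.2$ have orders $720$ and $192$, so $\Irr(G)\le9$.

\emph{$\spo{McL}$, $t=275$, and $\spo{Co}_3$, $t=276$.} The two-point stabilizers in $\spo{McL}$ have orders $29160$ and $20160$. Their orbits on the other points have lengths $30,81,81,81$ and $56,56,56,105$ respectively. So the order of a three-point stabilizer has at most $7$ prime factors. Hence $\Irr(\spo{McL})\le10$, $\Irr(\spo{McL}.2)\le11$ and $\Irr(\spo{Co}_3)\le12$.

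\emph{$\spo{Suz}$, $t=1782$.} The two-point stabilizers in $\spo{Suz}.2$ are $\spo J_2.2$, whose order has $14$ prime factors, and a group of order $2^{13}\cdot3^2\cdot5$. The non-trivial orbits of the latter on the suborbit of length $1365$ have lengths $20$, $320$ and $1024$. Its orbits on the suborbit of length $416$ have length divisible by $2^5$, since $|\spo J_2.2|_2=2^8$. So $\Irr(G)\le\max(2+14,3+13)=16$.

\emph{$\spo{Co}_2$, $t=2300$.} Here $\Omega$ is an orbit of vectors in the irreducible module $\F_2^{22}$. Four conjugates of any non-identity element suffice to generate $\spo{Co}_2$ \cite[Theorem 3.1]{DPZ}, so the fixed space of such an element has dimension at most $16$. In an irredundant sequence of length $k$, the first $k-1$ vectors are independent and are fixed by a non-identity element. Thus $\Irr(G)\le17$.

\emph{$\spo{HS}$, $t=100$.} We show that an irredundant sequence for $T$ has length $k\le9$, so that $\Irr(G)\le10$. The orbits below can be read from the description of the Higman--Sims graph by a vertex $\infty$ and the $22$ points and $77$ hexads of $S(3,6,22)$.

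The two-point stabilizers are $\PSL_3(4)$ and $2^4{:}\Alt(6)$, with further orbits of lengths $21,21,56$ and $6,16,16,60$. So $|T_3|\in\{96,360,960\}$. The first two orders give $k\le9$. In the last case $T_3=2^4{:}\Alt(5)$ is the stabilizer of a path of length two, and its non-trivial orbits have lengths $5,16,16,20,40$. Again $k\le9$ unless $x_4$ is in the orbit of length $5$. Then $T_4$ is the stabilizer of a quadrangle. It has order $192$ and non-trivial orbits of lengths $4,4,16,16,16,16,24$, so we may assume that $x_5$ is in an orbit of length $4$. Now $x_5$ is a third common neighbour of two opposite vertices of the quadrangle. So $T_5=E{:}3$, where $E$ is the normal subgroup $2^4$ of the stabilizer of these two vertices. Every non-trivial $E$-orbit has length $4$ or $16$, so some later step has index divisible by $4$. Hence $k\le5+\nu(48)-1=9$.

\emph{$\spo{Fi}_{22}$, $t=3510$.} We show that $k\le16$ for $T$, so that $\Irr(G)\le17$. Here $\Omega$ is the class of $3$-transpositions. Let $j$ be maximal such that $x_1,\dots,x_j$ commute pairwise. We have $C_T(x_1)=2.\PSU_6(2)$, and $x_2,\dots,x_j$ correspond to an irredundant sequence for $\PSU_6(2)$ of $1$-spaces in a totally singular $3$-space. By Lemma~\ref{l:alg}(1) with $n=3$, we get $j\le6$. If $j=6$, then $T_6$ fixes every $1$-space of that $3$-space, and so is a $2$-group.

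We may assume that $k>j$. Then $x_{j+1}$ fails to commute with some $x_i$, $i\le j$, and
\[
T_{j+1}\le C=C_T(x_i,x_{j+1})\cong\PSU_4(3).2.
\]
The index of each maximal subgroup of $\PSU_4(3)$ has at least four prime factors, so $\ell(\PSU_4(3))\le12$. Thus $k\le15$ if $j=1$. The group $C$ has orbits of lengths $126$ and $567$ on the other transpositions commuting with $x_i$. The stabilizers are $2\times\PSU_4(2)$ and $2^5{:}\Alt(6)$, both of length $10$. Thus $k\le j+11\le16$ if $2\le j\le5$. If $j=6$, then $|T_7|\le|C|_2=2^8$ and $k\le15$.

\emph{$\spo{Fi}_{23}$, $t=31671$.} Define $j$ and $C$ in the same way. As $C_T(x_1)=2.\spo{Fi}_{22}$, the previous case gives $j\le7$. Now $C=\Omega_7(3)$ has length at most $20$, so $k\le22$ if $j=1$. The orbits of $C$ on the other transpositions commuting with $x_i$ have lengths $351$ and $3159$. The stabilizers are $2.\PSU_4(3).2$ and $\Sp_6(2)$, of length at most $14$. So $k\le8+14$ if $j\ge2$, and $\Irr(G)\le22$.
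\end{proof}

\section{Proofs of the main results}\label{s:end}

Theorem~\ref{t:main} follows from Proposition~\ref{p:red} and Lemmas~\ref{l:alt}, \ref{l:lie} and~\ref{l:spor}.

\begin{proof}[Proof of Theorem~\ref{t:asym}]
By Proposition~\ref{p:red}, it is enough to show that $\Irr(G)\le(2+o(1))\log_3t$ for almost simple $G$ as $|T|\to\infty$. Note that $\log t<2\log_3t$.

Let $T=\Alt(n)$. For partitions into two parts, $\Irr(G)\le n-1$ and $t\ge2^{n-o(n)}$. For the other actions in the proof of Lemma~\ref{l:alt}, $\Irr(G)\le3n/2$ and $t\ge3^{n-o(n)}$.

Let $T$ be of Lie type of rank $r$. Gill and Liebeck \cite[Corollary 3]{GL} proved that $\Irr(G)\le177r^8+\nu(f)$. This is $o(\log t)$ when $r$ is bounded, so we may assume that $T$ is classical and $n\to\infty$. Non-subspace actions are covered by \eqref{e:half}. For subspace actions we use Table~\ref{tab:sub}. Each line gives $\Irr(G)\le(1+o(1))\log t$ when $q=2$, and $\Irr(G)\le(2+o(1))\log_3t$ when $q\ge3$.
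\end{proof}

\begin{remark}\label{r:HS}
The exceptional set $\mathcal T$ in Theorem~\ref{t:asym} is needed. Let $A=\spo{HS}.2$ act on $100$ points. Fixing $\infty$, a hexad and five of its points takes seven irredundant steps and leaves the group $2^4$. The stabilizers in this group of the hexads meeting the given one in two points are the totally singular $2$-spaces of a symplectic form. So three further steps are possible, with stabilizers of orders $4$, $2$ and $1$. Hence $\Irr(A)=10$, and Lemma~\ref{l:prod} gives $\Irr(A\wr\Sym(r))=9r+1$ in degree $100^r$. It follows that $\limsup_{t\to\infty}\Irr(G)/\log t$, taken over all primitive groups that are not large-base, lies between $9/\log100=1.354\ldots$ and $\kappa$.
\end{remark}

\end{document}
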